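\documentclass[12pt]{amsart}
\usepackage{latexsym,amsfonts,amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem*{maintheorems*}{Main Theorems}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}

\newcommand{\of}{\subseteq}
\newcommand{\set}[1]{\{\,{#1}\,\}}
\newcommand{\restrict}{\upharpoonright}
\newcommand{\sd}{\mathbin{\triangle}}
\def\<#1>{\left\langle#1\right\rangle}
\newcommand{\ZFC}{{\rm ZFC}}
\newcommand{\ZF}{{\rm ZF}}
\newcommand{\ZFo}{\ZF^{\circ}}
\newcommand{\ZFfin}{\ZF^{\neg\infty}}
\newcommand{\GB}{{\rm GB}}
\newcommand{\GBC}{{\rm GBC}}
\newcommand{\KP}{{\rm KP}}
\newcommand{\PA}{{\rm PA}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\PP}{\mathbb{P}}

\title[Models determined by their inclusion relations]{An $\omega_1$-like model of set theory can be determined by its inclusion relation}
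\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Every countable model of \ZFC\ has an $\omega_1$-like elementary top-extension $M$ that is determined by its inclusion relation: any model $N$ of even a weak set theory with $\<N,\of^N>\cong\<M,\of^M>$ is isomorphic to $M$. There are $2^{\omega_1}$ such extensions up to isomorphism, and no hypothesis beyond \ZFC\ is needed to construct them. This is the opposite extreme to the countable case, where Hamkins and Kikuchi showed that there is only one inclusion relation, and it answers their question about eliminating $\diamondsuit$. We obtain corresponding theorems for G\"odel-Bernays class theory and for the divisibility relation in models of arithmetic.
\end{abstract}

\maketitle

\section{Introduction}

\noindent
A model of set theory $\<M,\in^M>$ has a natural parthood relation, its inclusion relation $\of^M$, and set-theoretic mereology is concerned with what is left of the model when inclusion is kept and membership is forgotten.

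Hamkins and Kikuchi have given strong reasons to think that very little is left. In~\cite{HK16} they showed that the structures $\<M,\of^M>$ all have the same decidable theory. In~\cite{HK17} they showed that the countable models of \ZFC\ all have the same inclusion relation up to isomorphism, and that a saturated inclusion relation of any size arises from models of every consistent set theory. They also found one result pointing the other way. If a second membership relation has the same inclusion relation as $M$ and is a \emph{class} of $M$, then it is isomorphic to $\in^M$. They remark in~\cite{HK16} that it would be much more significant to reach this conclusion without the class hypothesis, but their examples show that in general one cannot.

One can do so for the models $V_\kappa$, for the trivial reason that their power sets are the true power sets. Such models, however, are available only for very special theories. We are thus led to a sharp form of the question of what inclusion knows about membership~\cite[question~2]{HK17}.

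\begin{question}\label{Q.determined}
Does every consistent extension of \ZFC\ have a model whose theory, or even whose isomorphism type, is determined by its inclusion relation?
\end{question}

To be precise, let \emph{weak set theory} consist of extensionality, foundation, $\Delta_0$-separation and transitive containment, the assertion that every set is an element of a transitive set. This is a fragment of \KP. We say that $M$ is \emph{determined by its inclusion relation} if every model $N$ of weak set theory satisfies
$$\<N,\of^N>\cong\<M,\of^M>\quad\Longrightarrow\quad\<N,\in^N>\cong\<M,\in^M>.$$
No definability of $N$ in $M$ is assumed.

The uncountable models closest to the countable ones are the \emph{$\omega_1$-like} models, in which every set has only countably many elements. Below any one of their sets, the inclusion relation looks exactly as it does in a countable model. Hamkins and Kikuchi used $\diamondsuit$ to show that the inclusion relations of such models can nevertheless differ, and they asked whether this hypothesis is needed~\cite[theorem~14, question~15]{HK17}.

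\begin{question}\label{Q.diamond}
Assuming only that \ZFC\ is consistent, are there $2^{\omega_1}$ different isomorphism types among the inclusion relations of its $\omega_1$-like models?
\end{question}

We answer both questions affirmatively, with the same models. Recall that in a \emph{top-extension}, every new element has higher rank than every old one.

\begin{maintheorems*}\
\begin{enumerate}
\item Every countable model of \ZFC\ has an $\omega_1$-like elementary top-extension that is determined by its inclusion relation.
\item It has $2^{\omega_1}$ such extensions whose inclusion relations are pairwise non-isomorphic.
\item The same is true for finite set theory. Consequently, every countable model of \PA\ has an $\omega_1$-like elementary end-extension that is determined, among the models of \PA, by its divisibility relation.
\item The models in (1) can be chosen to be the first-order parts of models of \GBC\ that are determined, among the models of \GB, by the inclusion relation on their classes.
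\end{enumerate}
\end{maintheorems*}

In theorem~\ref{T.reconstruct} we reduce the problem to one about the functions $M\to M$ under which images and preimages of sets are sets. It is enough that each of these agree with a class function at all but countably many points. Without $\diamondsuit$ we cannot anticipate such functions during the construction. Instead, we build into the model (theorem~\ref{T.model}) countably many classes that separate its points, together with generic $\omega_1$-towers of classes whose points of continuity label the separating classes in a way that inclusion can see. We then recover the value of a function at $x$ by asking at which point a member of a tower must be altered in order to change whether $x$ lies in its preimage (theorem~\ref{T.rigid}). Statements (1)--(3) follow in theorem~\ref{T.main} and corollary~\ref{C.PA}, and statement (4) is theorem~\ref{T.class}. We also deduce (corollary~\ref{C.infinitary}) that the characterization in~\cite{HK17} of the countable inclusion relations has no analogue in size $\omega_1$, even in the logic $L_{\infty,\omega_1}$.

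The nearest relatives of theorem~\ref{T.rigid} are the constructions of models whose Boolean algebras have only definable automorphisms. These were carried out by Shelah~\cite{Sh78a} and by Rubin and Shelah~\cite{RS80} under hypotheses beyond \ZFC, and there are \ZFC\ versions for models larger than the continuum, due to Mekler and Shelah~\cite{MS93} and to Shelah~\cite{Sh16}. An $\omega_1$-like model cannot have that property literally, since its countable power sets have continuum many automorphisms, which is why we must allow countably many exceptions. The use of stationary sets of continuity points as labels is familiar from constructions of rigid orders and Boolean algebras, such as Todor\v cevi\'c's~\cite{To79}. Models with no undefinable piecewise coded subsets go back to Keisler~\cite{Ke74} and Kaufmann~\cite{Ka77}, with $\diamondsuit$ eliminated by Shelah~\cite{Sh78b}; since we need that property together with several others, we arrange it directly. In arithmetic, finally, the multiplicative reduct of a countable model carries no more information than the additive reduct~\cite{JE76}, while Kossak, Nadel and Schmerl~\cite{KNS89} showed that in an uncountable model it can carry more. By statement (3), it can determine the whole model.

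\section{Models with the same inclusion relation}

Let $\ZFo$ be \ZF\ with the axiom of infinity removed and transitive containment added. This theory suffices for the rank hierarchy $V_\theta$ and for the Mostowski collapse. By \emph{finite set theory} $\ZFfin$ we mean $\ZFo$ with the negation of infinity. The letters $\theta,\eta,\xi$ will denote ordinals of a model, and $\alpha,\beta,\gamma$ will denote actual countable ordinals.

We refer to the elements of a model $M$ as its \emph{points}. A collection of points is a \emph{set} of $M$ if it has the form $\set{x\mid x\in^M a}$, and when only one membership relation is in view we identify it with $a$. A collection is \emph{bounded} if it is contained in a set, and \emph{piecewise coded} if its intersection with every set is a set. In an $\omega_1$-like model of $\ZFo$ the bounded collections are exactly the countable ones, since the model cannot be covered by countably many $V_\theta$.

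\begin{lemma}\label{L.same-sets}
Suppose that $M$ is an $\omega_1$-like model of $\ZFo$ and that $N$ is a model of weak set theory with $\<N,\of^N>\cong\<M,\of^M>$. Then $N$ is an $\omega_1$-like model of $\ZFo$, and it has an isomorphic copy with the same points and the same sets as $M$.
\end{lemma}

\begin{proof}
In both models the atoms of the inclusion order are the singletons, and $x\in a$ is equivalent to $\{x\}\of a$. The isomorphism therefore induces a bijection of points carrying the sets of $N$ exactly to the sets of $M$, and we may take this bijection to be the identity.

Thus every set of $N$ has countably many elements and countably many subsets, and every countable collection is contained in a set. With $\Delta_0$-separation this gives pairing, union, power set and cartesian products. Collection holds because only countably many witnesses are ever needed. For separation, show by induction on $\varphi$ that $\set{\vec x\in a^n\mid\varphi(\vec x)}$ is a set for every set $a$. At an existential quantifier, enlarge $a$ so as to contain a witness for each tuple that has one, and project.
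\end{proof}

Call a function $h:M\to M$ \emph{set-preserving} if the image and the preimage of every set is a set. The images and preimages of piecewise coded collections are then piecewise coded, since
$$h[Z]\cap s=h\bigl[Z\cap h^{-1}[s]\bigr]\quad\text{and}\quad h^{-1}[Z]\cap s=h^{-1}\bigl[Z\cap h[s]\bigr]\cap s.$$
When $\M$ is an expansion of $M$ by further predicates, a \emph{class} of $\M$ always means a collection definable in $\M$ with parameters. The following theorem plays the role of the result of~\cite{HK16} on class membership relations, but it requires the second relation to be a class only on disjoint copies of its rank initial segments.

\begin{theorem}\label{T.reconstruct}
Let $\M$ be an expansion of an $\omega_1$-like model $M$ that satisfies $\ZFo$ in the expanded language. Suppose that every piecewise coded collection is a class, and that every set-preserving function agrees with a class function at all but countably many points. Then $M$ is determined by its inclusion relation.
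\end{theorem}

\begin{proof}
By lemma~\ref{L.same-sets}, we need only consider a model $N$ of $\ZFo$ with the same points and sets as $M$, and hence with the same piecewise coded collections. Suppose that $h$ is a countable-to-one partial function whose restriction to each set is a function in $N$. Then its domain is piecewise coded and its extension by the identity is set-preserving. So $h$ becomes a class function of $\M$ once a set is removed from its domain.

Until further notice, $\xi$ ranges over the ordinals of $N$, and tuples and $V_\xi$ are computed in $N$. Apply the observation just made to the three functions
$$\<\xi,v>\mapsto\xi,\qquad\<\xi,u,v>\mapsto\<\xi,u>,\qquad\<\xi,u,v>\mapsto\<\xi,v>,$$
where $v\in^N V_\xi$ and $u\in^N v$. For all sufficiently large $\xi$, it follows that the set $R_\xi=\{\xi\}\times V_\xi$, with the relation copied from $\in^N$, is a structure in $M$, definable in $\M$ uniformly from $\xi$. The two models have the same subsets of $R_\xi$, so $M$ regards this structure as extensional and well-founded. Let $j_\xi(u)$ be the image of $\<\xi,u>$ under its Mostowski collapse in $M$. The map $\<\xi,u>\mapsto j_\xi(u)$ is a class function of $\M$. For fixed $u$, the pairs $\<\xi,u>$ form a piecewise coded collection, and so $\xi\mapsto j_\xi(u)$ is a class function too.

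We claim that this last function is eventually constant. If it is not, then there are unbounded classes $A$ and $B$ in its domain with disjoint images. Indeed, if some fiber is unbounded we may take that fiber and its complement, and otherwise the range is unbounded and we may split it by ranks into two unbounded classes. For $\xi\in A$, let $\xi'$ be the least element of $B$ above $\xi$. Since $A$ and $B$ are piecewise coded, our observation applies to the function $\<\xi,v>\mapsto\<\xi',v>$, where $\xi\in A$ and $v\in^N V_\xi$. So for large $\xi\in A$, the model $M$ contains this embedding of $R_\xi$ onto a transitive part of $R_{\xi'}$. Such an embedding commutes with the collapses, and so $j_\xi(u)=j_{\xi'}(u)$, contrary to the choice of $A$ and $B$.

Let $j(u)$ be the eventual value. On any countable collection, $j$ agrees with $j_\xi$ for all large $\xi$, and it follows that $j$ is an isomorphism of $N$ with a transitive part of $M$. If $t\of^M j(u)$, then for large $\xi$ the preimage of $t$ under the collapse is a subset of $\{\xi\}\times u$ in $M$, hence in $N$, and so $t=j(u')$ for some $u'\of^N u$. Thus $j$ preserves formulas whose quantifiers are bounded by $\in$ or $\of$. The recursion defining the rank hierarchy is of this kind, so $j(V_\xi^N)=V_{j(\xi)}^M$. The uncountably many ordinals $j(\xi)$ are unbounded in $M$, and therefore $j$ is onto.
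\end{proof}

\section{Generic towers of classes}

Let us now describe the predicates to be added. A \emph{ground structure} is a model $\<M,\in,<>$ of $\ZFo$ in the language with $<$, in which $<$ well-orders the universe and puts sets of smaller rank first. Every countable model of \ZFC\ expands to a ground structure~\cite{Fe71}, and so does every model of $\ZFfin$, by means of the Ackermann order.

We use the following unary predicate symbols, where $n,m,i<\omega$ and $\gamma<\omega_1$:
$$K_n,\qquad F_\gamma,\qquad W^m_{\gamma,i}.$$
The symbols $F_\gamma$ and $W^m_{\gamma,i}$ have \emph{level} $\gamma$. Let $\Sigma$ be the set of all the symbols, and let $\Sigma_\gamma$ consist of the $K_n$ and the symbols of level less than $\gamma$. The symbols $W^m_{\gamma,i}$ with a fixed $m$ form the $m$th \emph{tower}, and those with fixed $m$ and $\gamma$ form a \emph{block}. We write $W^m_\gamma$ for $W^m_{\gamma,0}$.

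A \emph{region} is one of the expressions $K_n$, $\neg K_n$ or $V$, the last standing for the whole universe. Fix a stationary set $S$ of countable limit ordinals, and partition it into stationary sets $S_{m,D}$, one for each $m<\omega$ and each region $D$. Our intention is that at the ordinals in $S_{m,D}$, the $m$th tower should be continuous on $D$ and nowhere else.

A \emph{state} is a truth assignment $k:\Sigma\to2$ obeying two rules.
\begin{enumerate}
\item[(R1)] $k(W^m_{\beta,i})\leq k(W^m_{\gamma,j})$ if $\beta<\gamma$, or if $\beta=\gamma$ and $i\geq j$.
\item[(R2)] If $\gamma\in S_{m,D}$ and $k$ satisfies $D$, then $k(W^m_{\gamma,i})$ does not depend on $i$.
\end{enumerate}
So each tower increases from block to block, and decreases within a block as $i$ grows. An assignment to a tower that obeys (R1) is nonconstant on at most one block. Whether it obeys (R2) therefore depends on the value of at most one $K_n$. The states form a closed subset of $2^\Sigma$.

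For finite $b\of\Sigma$, let $Q_b$ be the set of restrictions of states to $b$. A symbol $X\notin b$ is \emph{free} over $b$ if $Q_{b\cup\{X\}}=Q_b\times2$. Clearly every $F_\gamma\notin b$ is free over $b$. So are all but finitely many $K_n$. Namely, if $K_n\notin b$ and (R2) does not mention $K_n$ for any block meeting $b$, then we may reverse the value of $K_n$ in any state and make each offending block entirely false, without affecting $b$.

Suppose that $\M$ expands a ground structure by interpreting some of the symbols as piecewise coded collections. For a finite set $b$ of these symbols, let $G_b(x)\in2^b$ record which of them hold of $x$. Let $\PP_b^\theta$ be the class forcing whose conditions are the functions into $Q_b$ from a set disjoint from $V_\theta$, ordered by extension. We call $\M$ \emph{generic} if for each such $b$ there is $\theta$ for which $G_b$, outside $V_\theta$, takes its values in $Q_b$ and extends a member of every dense subclass of $\PP_b^\theta$ definable with parameters in the ground structure. The same then holds for every larger $\theta$. Once $\theta$ is given this is a first-order scheme, and so genericity passes to elementary extensions and to unions of elementary chains.

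We shall use the standard facts about this forcing, which is a form of the forcing to add a Cohen class (see~\cite{Fe71} and~\cite[section~2]{FGH17}, and~\cite[chapter~6]{KS06} for finite set theory). For each formula the forcing relation is definable in the ground structure, and a sentence holds for a generic function just in case some restriction of the function forces it. Here the part of $G_b$ on $V_\theta$ is treated as a parameter. Unions of set-length chains of conditions are conditions, and so a generic expansion satisfies $\ZFo$ in the expanded language. Finally, a generic function remains generic when it is overwritten by a condition.

\begin{lemma}\label{L.expand}
A countable generic structure interpreting countably many symbols has a generic expansion interpreting any countably many further symbols.
\end{lemma}

\begin{proof}
It suffices to add one symbol $X$. Write the old symbols as an increasing union of finite sets $b_j$. We choose cofinal ordinals $\theta_0<\theta_1<\cdots$, with $G_{b_j}$ generic outside $V_{\theta_j}$. The predicate $X$ is empty on $V_{\theta_0}$, and at step $j$ we define it on $V_{\theta_{j+1}}-V_{\theta_j}$ in such a way that $G_{b_j\cup\{X\}}$ takes values in $Q_{b_j\cup\{X\}}$ there.

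By bookkeeping, step $j$ is assigned some $l\leq j$, some $b\of b_l$ and a dense class $E\of\PP^{\theta_l}_{b\cup\{X\}}$, so that every such triple is eventually considered. Let $p$ be the part of $G_{b\cup\{X\}}$ already defined on $V_{\theta_j}-V_{\theta_l}$. Call $q\in\PP^{\theta_j}_{b_j\cup\{X\}}$ good if the union of $p$ with the projection of $q$ to $b\cup\{X\}$ lies in $E$. The restriction maps between the sets $Q_c$ are surjective. Hence the good conditions are dense, and their projections to $b_j$ are dense in $\PP^{\theta_j}_{b_j}$. Choose a good $q$ whose projection agrees with $G_{b_j}$, and choose $\theta_{j+1}$ suitably large, with the domain of $q$ contained in $V_{\theta_{j+1}}$. Define $X$ according to $q$ on that domain, and on the rest of $V_{\theta_{j+1}}-V_{\theta_j}$ by a fixed section of the map $Q_{b_j\cup\{X\}}\to Q_{b_j}$.
\end{proof}

We shall mainly use genericity to make experiments with the predicates. A \emph{move} is a function $\rho$ from a set of $M$ to states, taking finitely many values, each on a set of $M$. We write $s\mapsto k$ for the move with domain $s$ and constant value $k$. Let $\M^\rho$ be obtained from $\M$ by resetting the predicates at each point $y$ in the domain of $\rho$ as $\rho(y)$ prescribes. If $B$ is a class with a specified definition, then $B^\rho$ is the class given by that definition in $\M^\rho$. A class is \emph{supported} by a set of symbols if it has a definition using no other symbols of $\Sigma$; there is no restriction on the parameters.

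A set, or a move with that set as its domain, is \emph{above} $\theta$ if the set is disjoint from $V_\theta$. We say that something holds for all \emph{high} sets or moves if it holds for all those above some $\theta$. Note that for finite $b$, every high set is the domain of a move that agrees with $G_b$.

\begin{lemma}\label{L.persist}
A sentence with parameters that is true in a generic structure $\M$ is true in $\M^\rho$ for all high moves $\rho$. If it uses only symbols in $b\cup\{X\}$, where $X$ is free over $b$, then for all high sets $s$ it remains true when $X$ is replaced by $X\sd s$.
\end{lemma}

\begin{proof}
Let $c$ be the finite set of symbols in the sentence, and take a restriction of $G_c$ that forces it. A move above the domain of this condition produces another generic function extending the condition. For the second statement, freeness ensures that the change to $X$, with $b$ left alone, can be effected by a move.
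\end{proof}

In particular, two definitions of the same class give the same $B^\rho$ for all high moves.

\section{Building the $\omega_1$-like model}

We form top-extensions~\cite{KM68} by definable ultrapowers, following the presentation in~\cite{FGH17}, from which we also take the device for making them topless.

\begin{theorem}\label{T.model}
Every countable ground structure $M_0$ begins a continuous chain $\<\M_\gamma\mid\gamma<\omega_1>$ of countable generic structures, where $\M_\gamma$ interprets $\Sigma_\gamma$ and $\M_{\gamma+1}$ is a proper elementary top-extension of $\M_\gamma$ in that language, whose union $\M$ has the following properties.
\begin{enumerate}
\item For each $\gamma$, there is no least ordinal of $M$ outside $M_\gamma$.
\item Suppose that $M$ regards $u$ as an ultrafilter on a set $s$, that $y\notin M_0$, and that $y\in K_n\leftrightarrow s\cap K_n\in u$ for every $n$. Then $\{y\}\in u$. In particular, any two distinct points, not both in $M_0$, are separated by some $K_n$.
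\item Every piecewise coded subset of $M$ is a class of $\M$.
\end{enumerate}
\end{theorem}

\begin{proof}
We obtain $\M_0$ from lemma~\ref{L.expand}, and we take unions at limits. A class of one model in the chain is identified with the class having the same definition in the later ones. For the sake of (2), call an ultrafilter \emph{reduced} if it is an ultrafilter on some $V_\eta$ that contains no smaller $V_\theta$. We let an ultrafilter measure any class by intersecting that class with its underlying set. Every ultrafilter then agrees on all classes with exactly one reduced ultrafilter.

For the sake of (3), each $M_{\beta+1}$ will come with an enumeration $\set{a_{\beta,n}\mid n<\omega}$, and we let $Z_{\beta,n}=a_{\beta,n}\cap M_\beta$. Say that a set $a$ in a later model is \emph{$r$-clear at $\beta$} if $a\cap M_\beta\neq Z_{\beta,n}$ for every $n<r$ for which $Z_{\beta,n}$ is not a class of $\M_\beta$. As in the construction of a special Aronszajn tree, we carry an extension hypothesis along with the property that we actually want.
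\begin{enumerate}
\item[$(*)_\gamma$] Let $\alpha\leq\gamma$ be zero or a successor, let $A^*$ be an unbounded class of $\M_\alpha$, let $\Psi$ be a finite set of class functions of $\M_\alpha$, and let $r<\omega$. Then $A^*$ has an element $x\in M_{\gamma+1}-M_\gamma$ such that $f(x)$ is $r$-clear at $\beta$ for all $f\in\Psi$ and all $\beta\in[\alpha,\gamma]$.
\item[$(**)_\gamma$] If $\gamma$ is a limit, then each $a_{\gamma,n}$ is $(n+1)$-clear at all sufficiently large $\beta<\gamma$.
\end{enumerate}

Let us first note a consequence of $(*)_\gamma$. With $x$ as stated there, let $A_\eta$ be the class of $x'\in A^*$ such that $f(x')\cap V_\eta=f(x)\cap V_\eta$ for all $f\in\Psi$. If $\eta\in M_\gamma$, this is a class of $\M_\gamma$ containing the new point $x$, and so it is unbounded. Since there is no least new ordinal, $A_\eta$ is unbounded also for some $\eta\in M_{\gamma+1}-M_\gamma$. Thus $A^*$ has an unbounded subclass in $\M_{\gamma+1}$ on which all values of the functions in $\Psi$, in this and in every later model, are $r$-clear throughout $[\alpha,\gamma+1)$. We refer to passing to such a subclass as \emph{securing} $(\Psi,r)$ on that interval.

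Now suppose that $\M_\gamma$ has been constructed. Enumerate its total class functions as $f_0,f_1,\ldots$, and list in order type $\omega$ all the tasks (a)--(d) described below. Choose numbers $r_0<r_1<\cdots$ and non-limit ordinals $\alpha_0\leq\alpha_1\leq\cdots$ with supremum $\gamma$, taking every $\alpha_j=\gamma$ if $\gamma$ is not a limit. Arrange that $f_n$ for $n<r_j$ and the classes named in the $j$th task are classes of $\M_{\alpha_j}$, and that if this task is of kind (d), then its $\alpha$ and $r$ are at most $\alpha_j$ and $r_j$.

Step $j$ begins with an unbounded class $A$ and a finite set $\Phi$ of class functions, all of $\M_{\alpha_j}$. Initially $A$ is the universe and $\Phi$ is empty. We add the functions $f_n$ for $n<r_j$ to $\Phi$, carry out the $j$th task inside $\M_{\alpha_j}$, and then shrink $A$ so as to secure $(\Phi,r_j)$ on $[\alpha_j,\alpha_{j+1})$, if this interval is nonempty. Shrinking always means passing to an unbounded subclass. The tasks are these.

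\smallskip
(a) Given a class function $f$, shrink $A$ so that $f$ is constant or injective on it. Either some fiber is unbounded, or we may keep the least element of each fiber.

(b) Given an ordinal-valued $f$, first do (a). If $f$ is now injective, keep only those $x$ for which $f(x)$ has an immediate predecessor in $f[A]$. These predecessors give an injective function that is below $f$ everywhere on the new $A$.

(c) Given $f$ and $g$ such that $f(x)$ and $g(x)$ are always distinct reduced ultrafilters, first do (a) for $f$. If $f$ is now injective, choose $K_n$ free over a finite set supporting $A$, $f$ and $g$, and keep only those $x$ for which $f(x)$ and $g(x)$ disagree about $K_n$. To see that these are unbounded, suppose that the two ultrafilters agree about $K_n$ for all $x\in A-V_\eta$. By lemma~\ref{L.persist}, they then also agree about $K_n\sd s$ for all sets $s$ above some $\theta$. Since $f$ is injective, there is $x\in A-V_\eta$ for which $f(x)$ gives $V_\theta$ measure zero. There is then a set $s$ above $\theta$ of measure one for $f(x)$ and measure zero for $g(x)$, a contradiction.

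(d) Given an instance $(\alpha,A^*,\Psi,r)$ of $(*)_\gamma$, first shrink $A^*$ so as to secure $(\Psi,r)$ on $[\alpha,\alpha_j)$. Next consider in turn each $f\in\Psi$ and $n<r$. Suppose there is a point $v$ such that each of $v\in f_n(x)$ and $v\notin f_n(x)$ holds for unboundedly many $x\in A$. Then shrink $A^*$ so that $v\in f(x)$ has a constant truth value on it, and shrink $A$ so that $v\in f_n(x)$ constantly has the opposite value. If there is no such $v$, do nothing. Finally, choose an injective class function $g$ from the universe into $A^*$, and add $f\circ g$ to $\Phi$ for each $f\in\Psi$.
\smallskip

By (a), the successive classes $A$ generate an ultrafilter on the classes of $\M_\gamma$, all of whose members are unbounded. Form the ultrapower using class functions. It is an elementary extension, because $<$ provides Skolem functions. Let $c$ be the element represented by the identity, and put $a_{\gamma,n}=f_n(c)$. A function that was made constant represents an old element, and one that was made injective represents an element outside every old $V_\theta$, so this is a proper top-extension. Expand it by lemma~\ref{L.expand} to obtain $\M_{\gamma+1}$.

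Task (b) ensures that there is no least new ordinal, which gives (1). Task (c) ensures that two distinct reduced ultrafilters, at least one of them new, disagree about some $K_n$. Applied at the first stage containing both, this gives (2). Property $(**)_\gamma$ holds because from some step on we have $f_n\in\Phi$ and $r_j>n$. For $(*)_\gamma$, take $x=g(c)$, where $g$ comes from task (d). For $f\in\Psi$, the set $f(x)$ is $r$-clear on $[\alpha,\alpha_j)$ by the first shrinking of $A^*$, and on $[\alpha_j,\gamma)$ because $f\circ g$ was added to $\Phi$. It is also $r$-clear at $\gamma$. For if a point $v$ was found for $f$ and $n$, then $f(x)$ and $Z_{\gamma,n}$ differ at $v$. If none was found, then $Z_{\gamma,n}$ consists of the $v\in M_\gamma$ that lie in $f_n(x')$ for unboundedly many $x'\in A$, and this is a class of $\M_\gamma$.

It remains to verify (3). Let $Z\of M$ be piecewise coded. For each $\gamma$, the set $Z\cap V_\eta$ belongs to $M_{\gamma+1}$ whenever $\eta$ does, and so $Z\cap M_\gamma=Z_{\gamma,n}$ for some $n$. By $(**)$ and Fodor's lemma there are $n$, $\alpha$ and a stationary set $T$ of limit ordinals above $\alpha$ such that for $\gamma\in T$ we have $Z\cap M_\gamma=Z_{\gamma,n}$, with $a_{\gamma,n}$ being $(n+1)$-clear throughout $[\alpha,\gamma)$. If $\beta<\gamma$ are in $T$, then $a_{\gamma,n}\cap M_\beta=Z_{\beta,n}$, and so $Z\cap M_\beta$ must be a class of $\M_\beta$. By Fodor's lemma again, the same formula and parameters define it for unboundedly many $\beta$. By elementarity they define $Z$ in $\M$.
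\end{proof}

\section{Suprema of classes}

From now on, $\M$ is the model provided by theorem~\ref{T.model}. It is generic and $\omega_1$-like. So if each of countably many statements holds for all high moves, then they all hold above a single $\theta$, a fact we shall use without comment.

Write $A\of^*B$ if $A-B$ is bounded. Suprema of classes are taken in this order. Thus $B=\sup_jA_j$ means that each $A_j\of^*B$ and that every unbounded subclass of $B$ has unbounded intersection with some $A_j$.

\begin{lemma}\label{L.towers}\
\begin{enumerate}
\item If $A$ is an unbounded class supported by the symbols outside the $m$th tower, then $\<W^m_\gamma\cap A\mid\gamma<\omega_1>$ is strictly $\of^*$-increasing.
\item If $\gamma\in S_{m,D}$, then $W^m_\gamma\cap D=\sup_{\beta<\gamma}(W^m_\beta\cap D)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $A$ be any unbounded class, supported by a finite set $b$. There is a state $k$ such that $G_b(x)=k\restrict b$ for unboundedly many $x\in A$. For any such $k$ and any finite $b'\supseteq b$, we claim that $G_{b'}(x)=k\restrict b'$ for unboundedly many $x\in A$. Indeed, a bound on these points would survive all high moves by lemma~\ref{L.persist}, but it is violated by the move $\{x\}\mapsto k$ for a high $x\in A$ with $G_b(x)=k\restrict b$.

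The sequences in (1) and (2) are increasing by (R1). In (1) we may alter $k$ so that the $m$th tower is true exactly from level $\gamma$ on, and so $A\cap W^m_\gamma-W^m_\beta$ is unbounded for $\beta<\gamma$. For (2), let $A\of W^m_\gamma\cap D$ be unbounded, and include in $b$ both $W^m_\gamma$ and the symbol of $D$, if any. By (R2), the state $k$ makes the tower true from level $\gamma$ on. Choose $\beta<\gamma$ with $b\cap\Sigma_\gamma\of\Sigma_\beta$, and alter $k$ so that the tower is true from level $\beta$ on. The claim shows that $A\cap W^m_\beta$ is unbounded.
\end{proof}

The next lemma says that this kind of continuity cannot be produced by parameters alone.

\begin{lemma}\label{L.parameters}
Let $\<A_\gamma\mid\gamma<\omega_1>$ be a strictly $\of^*$-increasing sequence of classes. Then there are only nonstationarily many $\gamma$ for which $A_\gamma=\sup_{\beta<\gamma}A_\beta$ and $A_\gamma$ is supported by $\Sigma_\gamma$.
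\end{lemma}

\begin{proof}
Otherwise, by Fodor's lemma, there are a stationary set $T$ of such $\gamma$ and a single formula, defining a class $C_e$ from each parameter $e$, such that $A_\gamma=C_{e_\gamma}$ for $\gamma\in T$. For a set $u$, write $C^u=\bigcup_{e\in u}C_e$.

Consider any of the stationarily many $\gamma\in T$ that are limit points of $T$ and have $e_\beta\in M_\gamma$ for all $\beta\in T\cap\gamma$. Let $u(\eta)=\set{e\in V_\eta\mid C_e\of^*A_\gamma}$. By replacement, $C^{u(\eta)}\of^*A_\gamma$. If $\eta\notin M_\gamma$, then $C^{u(\eta)}$ contains $A_\beta$ for every $\beta\in T\cap\gamma$, and so $A_\gamma\of^*C^{u(\eta)}$. By theorem~\ref{T.model}(1), the least $\eta$ with this last property lies in $M_\gamma$. Hence $A_\gamma$ differs only boundedly from $C^u$ for some $u\in M_\gamma$. By Fodor's lemma, two different $\gamma$ have the same $u$, contradicting strictness.
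\end{proof}

We now measure how a class depends on the predicates. Say that a class $B$ \emph{identifies} the states $k$ and $k'$ if $B^\rho=B^{\rho'}$ for all high moves $\rho,\rho'$ with the same domain that differ only in that, on some set, $\rho$ has value $k$ and $\rho'$ has value $k'$. This is an equivalence relation on states, independent of the definition chosen for $B$. Since $B^\rho$ depends only on the restrictions of the values of $\rho$ to a finite support, there are only finitely many cases to consider. Changing one piece at a time, we see that $B^\rho=B^{\rho'}$ for all high moves with the same domain whose values at each point are identified by $B$.

\begin{lemma}\label{L.support}
If $B$ identifies any two states that agree on $\Sigma'\of\Sigma$, then $B$ is supported by $\Sigma'$.
\end{lemma}

\begin{proof}
The pairs of states not identified by $B$ form a compact set, so there is a finite $c\of\Sigma'$ such that $B$ identifies any two states agreeing on $c$. Let $b\supseteq c$ be a finite support for $B$, and let $\theta$ be large. We claim that $x\in B$ just in case this is forced by some $p\in\PP_b^\theta$ whose projection to $c$ agrees with $G_c$. If $x\in B$, a restriction of $G_b$ is such a condition. Conversely, given $p$, take moves $\rho$ and $\rho'$ on its domain that agree on $b$ with $G_b$ and with $p$, respectively. Then $x\in B^{\rho'}=B^\rho=B$. The claim defines $B$ using only the symbols in $c$.
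\end{proof}

Two states are \emph{$\alpha$-twins} if they agree on $\Sigma_\alpha$ and, for each $m$, either they agree on the whole $m$th tower or some $W^m_{\alpha,i}$ is false in both. The following lemma is the key to the argument. It lets us pass information about supports to a supremum, although the sequence whose supremum we take need not be a class.

\begin{lemma}\label{L.twins}
Let $B=\sup_{j<\omega}A_j$, let $\alpha<\omega_1$ and let $D$ be a region. Suppose that each $A_j$ identifies any two states that satisfy $D$ and agree on $\Sigma_\alpha$. Then $B$ identifies any two $\alpha$-twins that satisfy $D$.
\end{lemma}

\begin{proof}
Let $k,k'$ be such twins, and let $b$ be a finite support for $B$. By altering $k'$ on the towers disjoint from $b$, we may assume that they differ on only finitely many towers. Enlarge $b$ to include the symbol of $D$, if any. For each tower on which they differ, include also a symbol of level $\alpha$ in that tower which is false in both, and the symbols $K_n$ on which rule (R2) depends for their two assignments to that tower.

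Given a state $l$ agreeing with $k$ on $b$, let $l'$ be obtained from $l$ by using the values of $k'$ on those towers and on the $F_\beta$ for $\beta\geq\alpha$. Our choice of $b$ ensures that $l'$ is a state, that it agrees with $k'$ on $b$, and that $l$ and $l'$ satisfy $D$. They also agree on $\Sigma_\alpha$, since in both of them the altered towers are false below level $\alpha$. So every $A_j$ identifies $l$ with $l'$.

Choose finite supports $b_j\supseteq b$ for the $A_j$. Take $\theta$ so large that, for every $j$, the values of $G_{b_j}$ outside $V_\theta$ lie in $Q_{b_j}$, the identifications made by $A_j$ apply to the moves above $\theta$, and $A_j^\rho-V_\theta\of B^\rho$ for all such moves. The last is possible by lemma~\ref{L.persist}. Let $E$ be the class of $x\in B$ for which there is a set $s$ above $\theta$ such that $G_b$ has constant value $k\restrict b$ on $s$ and $x\notin B^{s\mapsto k'}$.

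Suppose that $x\in E\cap A_j-V_\theta$, with witness $s$. Take a move $\rho$ on $s$ that agrees with $G_{b_j}$, and let $\rho'$ replace each of its values $l$ by $l'$. Then $x\in A_j=A_j^\rho=A_j^{\rho'}$, and so $x\in B^{\rho'}=B^{s\mapsto k'}$, a contradiction. Thus every $E\cap A_j$ is bounded. Since $B$ is the supremum, $E\of V_\eta$ for some $\eta$.

By lemma~\ref{L.persist}, all high moves satisfy $E^\rho\of V_\eta$ and $B^\rho\cap V_\eta=B\cap V_\eta$. Suppose that two high moves $\rho,\rho'$ differ only in having the values $k$ and $k'$ on a set $s$. Then $s$ witnesses that $B^\rho-B^{\rho'}\of E^\rho\of V_\eta$, and so $B^\rho-B^{\rho'}$ is empty. By symmetry, $B^\rho=B^{\rho'}$.
\end{proof}

\begin{lemma}\label{L.limit}
Let $\gamma$ be a limit ordinal and let $B$ be the supremum of countably many classes supported by $\Sigma_\gamma$. Then there is $\alpha<\gamma$ such that $B$ identifies any two states that agree on $\Sigma_\alpha$, provided that if $\gamma\in S_{m,D}$ and they satisfy $D$, then they agree also on $W^m_\gamma$.
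\end{lemma}

\begin{proof}
By lemma~\ref{L.twins}, the class $B$ identifies all $\gamma$-twins. Let $b$ be a finite support for $B$, and choose $\alpha<\gamma$ with $b\cap\Sigma_\gamma\of\Sigma_\alpha$. It suffices to turn two states as in the statement into $\gamma$-twins by altering them outside $b$. Make $F_\beta$ false in both for $\beta\in[\alpha,\gamma)$, and treat the $m$th tower as follows, for each $m$.

If the tower has a true symbol below level $\alpha$, then the states already agree on it. Suppose that it has none. If $\gamma\in S_{m,D}$, the states satisfy $D$ and $W^m_\gamma$ is true in them, then the tower is true in both from level $\gamma$ on. We make it true in both from level $\alpha$ on, so that they agree on it. In the remaining case, we make the tower false in both at the levels in $[\alpha,\gamma)$, and we also make $W^m_{\gamma,i}$ false for all $i$ beyond the indices occurring in $b$. This respects (R2), for if that rule applies to the block at level $\gamma$, then the block was already false in both states.
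\end{proof}

\section{Set-preserving functions are almost classes}

\begin{theorem}\label{T.rigid}
Every set-preserving function $h:M\to M$ agrees with a class function of $\M$ at all but countably many points.
\end{theorem}

\begin{proof}
By theorem~\ref{T.model}(3), images and preimages of classes under $h$ are classes. Write $H(Z)=h^{-1}[Z]$. The operation $H$ preserves $\of^*$. It also preserves suprema, since $h[E\cap H(Z)]=h[E]\cap Z$ and a class is bounded just in case its image is.

For a closed unbounded set of $\gamma$, all the classes $H(W^m_\beta\cap D)$ with $\beta<\gamma$ are supported by $\Sigma_\gamma$. If such a $\gamma$ lies in $S_{m,D}$, then lemma~\ref{L.towers} shows that lemma~\ref{L.limit} applies to $H(W^m_\gamma\cap D)$. There are only countably many pairs $(m,D)$. So by Fodor's lemma there are a single $\alpha<\omega_1$ and stationary sets $T_{m,D}\of S_{m,D}$ with the following properties.
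\begin{itemize}
\item Every $H(D)$ is supported by $\Sigma_\alpha$.
\item If $D\neq V$ and $\beta\in T_{m,D}$, then $H(W^m_\beta\cap D)$ identifies any two states that fail to satisfy $D$ and agree on $\Sigma_\alpha$.
\item If $\gamma\in T_{m,V}$, then $H(W^m_\gamma)$ is supported by $\Sigma_\alpha\cup\{W^m_\gamma\}$.
\end{itemize}
For the last we have used lemma~\ref{L.support}. Let $T_m$ be the stationary set of those $\gamma>\alpha$ in $T_{m,V}$ that are limit points of every $T_{m,D}$. For $\gamma\in T_m$ and $D\neq V$, the class $H(W^m_\gamma)\cap H(D)$ is the supremum of the classes $H(W^m_\beta\cap D)$ for $\beta\in T_{m,D}\cap\gamma$. So by lemma~\ref{L.twins},
\begin{equation}\label{E.twins}
H(W^m_\gamma)\cap H(D)\text{ identifies any two $\alpha$-twins that fail to satisfy $D$.}
\end{equation}
We shall use this to define $h$ on certain classes $E^m_\gamma$. We then show that every unbounded class meets one of them unboundedly, and finally we assemble the pieces.

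\smallskip\noindent\emph{Defining pieces of $h$.}
Fix $m$ and $\gamma\in T_m$, and drop the superscript $m$. Fix a definition of $B_\gamma=H(W_\gamma)$ using only symbols in $\Sigma_\alpha\cup\{W_\gamma\}$. Say that a set $s$ \emph{flips} the point $x$ if the truth value of $x\in B_\gamma$, under this definition, changes when $W_\gamma$ is replaced by $W_\gamma\sd s$. Call $s$ \emph{admissible} if it is disjoint from $W_\alpha\cup V_\theta$, where $\theta$ is large enough for the next two paragraphs. We claim that for admissible $s$ and any region $D\neq V$,
\begin{equation}\label{E.flip}
\text{if }h(x)\in D,\text{ then $s$ flips $x$ if and only if $s\cap D$ flips $x$.}
\end{equation}

To see this, define $B_\gamma\cap H(D)$ by a conjunction, using $W_\gamma$ and a finite $c\of\Sigma_\alpha$ that includes the symbol of $D$. Since $s$ is high and disjoint from $W_\alpha$, each value of $G_c$ on $s$ extends to a state in which the whole $m$th tower is false. Making that tower true from level $\gamma$ on produces an $\alpha$-twin of this state. Using these states as values, we obtain two moves with domain $s$ that leave $c$ alone and change $W_\gamma$ to $W_\gamma\sd s$ and to $W_\gamma\sd(s\cap D)$, respectively. They agree on $s\cap D$, and at each point of $s-D$ their values are twins that fail to satisfy $D$. By~\eqref{E.twins} they yield the same version of $B_\gamma\cap H(D)$, and neither of them changes $H(D)$. This proves~\eqref{E.flip}.

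Next choose $K_n$ free over the set consisting of $W_\alpha$, $W_\gamma$ and the symbols in the definition of $B_\gamma$. By~\eqref{E.flip}, the following sentence is true: for every $x$ there is a choice of $D$ among $K_n$ and $\neg K_n$ such that an admissible set $t$ flips $x$ exactly when $t\cap D$ does. This sentence makes no mention of $h$, and by lemma~\ref{L.persist} it remains true when $K_n$ is altered on a high set. After increasing $\theta$, we may therefore give $K_n$ any trace we like on an admissible set $s$. So for every $x$ and every set $d\of s$, there is a choice of $d'$ among $d$ and $s-d$ such that
\begin{equation}\label{E.split}
\text{a set }t\of s\text{ flips $x$ if and only if $t\cap d'$ flips $x$.}
\end{equation}

Suppose now that an admissible set $s$ flips $x$, and let $u$ be the set in $M$ of all subsets of $s$ that flip $x$. Since $s\in u$ and $\emptyset\notin u$, property~\eqref{E.split} shows that exactly one of $d$ and $s-d$ is in $u$, namely $d'$. It then shows that for $d\in u$ we have $t\in u\leftrightarrow t\cap d\in u$. So $u$ is an ultrafilter on $s$. By~\eqref{E.flip}, we have $s\cap K_n\in u\leftrightarrow h(x)\in K_n$ for every $n$. If $h(x)\notin M_0$, then theorem~\ref{T.model}(2) gives $\{h(x)\}\in u$. This applies in particular when $s$ is a singleton, and so $h(x)$ is the unique $y$ for which $\{y\}$ is admissible and flips $x$.

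Let $E_\gamma=E^m_\gamma$ be the class of points flipped by some admissible set. Since $h^{-1}[M_0]$ is bounded, we have shown that on $E_\gamma$, with a set removed, $h$ is a class function supported by $\Sigma_\alpha\cup\{W_\alpha,W_\gamma\}$.

\smallskip\noindent\emph{There are enough pieces.}
Let $A$ be an unbounded class. We claim that some $A\cap E^m_\gamma$ is unbounded. Choose $m$ so that the unbounded class $h[A]$ is supported by the symbols outside the $m$th tower, and again drop the superscript. By lemma~\ref{L.towers}, the classes $A\cap B_\gamma=A\cap H(W_\gamma)$ for $\gamma<\omega_1$ form a strictly $\of^*$-increasing sequence that is continuous at every point of $T_m$. By lemma~\ref{L.parameters}, there is $\gamma\in T_m$ such that $A$ is supported by $\Sigma_\gamma$ but $A\cap B_\gamma$ is not. By lemma~\ref{L.support}, there are states $k,k'$ that agree on $\Sigma_\gamma$ and are not identified by $A\cap B_\gamma$. They must differ on $W_\gamma$, and so both make $W_\alpha$ false.

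Suppose that $A\cap E_\gamma\of V_\eta$. Then all high moves preserve this inclusion and leave $A\cap B_\gamma\cap V_\eta$ unchanged. Let $\rho,\rho'$ be high moves that differ only in having the values $k$ and $k'$ on a set $s$. In $\M^\rho$, the set $s$ is admissible, and any point on which $(A\cap B_\gamma)^\rho$ and $(A\cap B_\gamma)^{\rho'}$ disagree is a point of $A^\rho$ flipped by $s$. Such a point lies in $(A\cap E_\gamma)^\rho\of V_\eta$, where the two classes agree. So $A\cap B_\gamma$ identifies $k$ and $k'$ after all, and this contradiction proves the claim.

\smallskip\noindent\emph{Assembling the pieces.}
None of the pieces mentions the symbol $F=F_\alpha$. Fix a definition of $H(F)$. Let $f(x)$ be the $<$-largest $y$ such that replacing $F$ by $F\sd\{y\}$ changes the truth value of $x\in H(F)$, and let $f(x)=\emptyset$ if there is no largest such $y$. This is a class function.

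Let $g$ be one of the pieces of $h$. The sentence asserting that $x\in H(F)\leftrightarrow g(x)\in F$ for all $x$ in the domain of $g$ is true. By lemma~\ref{L.persist} there is $\theta$ such that it remains true when $F$ is replaced by $F\sd\{y\}$ for any $y\notin V_\theta$, and this replacement does not affect $g$. For such $y$, therefore, the truth value of $x\in H(F)$ changes exactly when $y=g(x)$. Thus $f(x)=g(x)$ whenever $g(x)\notin V_\theta$. It follows that $f$ and $h$ agree at all but boundedly many points of each $E^m_\gamma$.

For each $n$, the class $H(K_n)\sd f^{-1}[K_n]$ consequently has bounded intersection with every $E^m_\gamma$, and so it is bounded. Hence for all but countably many $x$, the points $h(x)$ and $f(x)$ belong to exactly the same $K_n$, and $h(x)\notin M_0$. By theorem~\ref{T.model}(2), they are equal.
\end{proof}

\section{Models determined by their inclusion relations}

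We can now answer questions~\ref{Q.determined} and~\ref{Q.diamond}.

\begin{theorem}\label{T.main}
Every countable model of\/ \ZFC\ or of\/ $\ZFfin$ has $2^{\omega_1}$ many $\omega_1$-like elementary top-extensions, each determined by its inclusion relation, and no two with isomorphic inclusion relations.
\end{theorem}

\begin{proof}
Expand the model to a ground structure. For each stationary set $S$ of countable limit ordinals, let $M_S$ be the model obtained from theorem~\ref{T.model} using $S$. By theorems~\ref{T.reconstruct} and~\ref{T.rigid}, it is determined by its inclusion relation.

Suppose that $M_S$ and $M_{S'}$ have isomorphic inclusion relations, while $S-S'$ is stationary. We may assume that they have the same points and sets, and hence the same classes. Choose $m$ and $D$ with $S_{m,D}-S'$ stationary, and let $A_\gamma=W^m_\gamma\cap D$, as interpreted in $M_S$. By lemma~\ref{L.towers}, this sequence is strictly $\of^*$-increasing and continuous at the points of $S_{m,D}$. Now work with the predicates of $M_{S'}$. For a closed unbounded set of $\gamma$, all the $A_\beta$ with $\beta<\gamma$ are supported by $\Sigma_\gamma$. If such a $\gamma$ is in $S_{m,D}-S'$, then the proviso of lemma~\ref{L.limit} is vacuous, and so $A_\gamma$ is supported by $\Sigma_\gamma$ by lemma~\ref{L.support}. This contradicts lemma~\ref{L.parameters}.

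The inclusion relation of $M_S$ therefore determines $S$ modulo the nonstationary ideal. Partitioning the limit ordinals into $\omega_1$ stationary sets and taking unions, we obtain $2^{\omega_1}$ different possibilities.
\end{proof}

Hamkins and Kikuchi also asked which models of set-theoretic mereology come from models of set theory~\cite[question~1]{HK17}. In the countable case their answer is $\omega$-saturation, a condition that for this theory can be written in $L_{\omega_1,\omega}$. For structures of size $\omega_1$, no answer of this kind is possible.

\begin{corollary}\label{C.infinitary}
For every consistent extension $T$ of \ZFC, there are two $L_{\infty,\omega_1}$-equivalent structures of size $\omega_1$, one of which is the inclusion relation of a model of $T$, while the other is not the inclusion relation of any model of \ZF.
\end{corollary}

\begin{proof}
Use theorem~\ref{T.main} to obtain an $\omega_1$-like model of $T$ and an $\omega_1$-like model of $\ZFfin$ that is determined by its inclusion relation. It suffices to see that the isomorphisms between principal ideals of their inclusion relations have the back-and-forth property for countable sets. Given such an isomorphism, from the subsets of $a$ to the subsets of $a'$, and countably many further sets on the side of $a$, choose a set $b$ containing all of them and $a$, and a set $b'\supseteq a'$, with $b-a$ and $b'-a'$ externally infinite. The subsets of each difference form a countable atomic Boolean algebra in which every infinite element splits into two infinite elements. These two algebras are isomorphic by the usual back-and-forth argument, and so the given isomorphism extends to $b$ and $b'$.
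\end{proof}

\begin{corollary}\label{C.PA}
Every countable model of \PA\ has an $\omega_1$-like elementary end-extension $P$ such that any model of \PA\ whose divisibility relation is isomorphic to that of $P$ is itself isomorphic to $P$.
\end{corollary}

\begin{proof}
The Ackermann coding is a bi-interpretation of \PA\ with $\ZFfin$ (see~\cite{KW07}), under which elementary end-extensions correspond to elementary top-extensions. The map sending a coded set $s$ to the product of the $i$th primes for $i\in s$ is an isomorphism of the inclusion relation with the divisibility relation on the square-free numbers. These numbers are definable from divisibility, as the nonzero numbers that are least upper bounds of their prime divisors. So the corollary follows from theorem~\ref{T.main}.
\end{proof}

Our argument separates the points by countably many classes, and so it does not reach models larger than the continuum, where the methods of~\cite{Sh16} may be more suitable. It also needs the axiom of choice in $M$, although not in the competing model $N$.

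\begin{question}
Does every consistent extension of \ZF\ have a model determined by its inclusion relation in every uncountable cardinality?
\end{question}

\section{Class-theoretic mereology}

Let us turn finally to G\"odel-Bernays class theory, writing \GBC\ and \GB\ for its forms with and without choice. The classes of a model form an atomic Boolean algebra under inclusion. For countable models of \GBC\ this algebra is unique, and its automorphisms can exchange a set with a proper class~\cite[section~5]{HK17}. For the models we have built, the algebra determines which classes are sets, and then it determines everything else.

\begin{theorem}\label{T.class}
Every countable model of \ZFC\ has an $\omega_1$-like elementary top-extension $M$ with a family of classes $\mathcal X$ such that $\<M,\mathcal X>$ satisfies \GBC, and every model $\<N,\mathcal Y>$ of \GB\ with $\<\mathcal Y,\of>\cong\<\mathcal X,\of>$ is isomorphic to $\<M,\mathcal X>$.
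\end{theorem}

\begin{proof}
Let $\M$ be as in theorem~\ref{T.model}, and let $\mathcal X$ be the family of its classes. Since $\M$ satisfies \ZFC\ in the expanded language and has a global well-order, $\<M,\mathcal X>$ satisfies \GBC. Given $\<N,\mathcal Y>$, we may assume by identifying atoms that $N$ has the same points as $M$ and that $\mathcal Y=\mathcal X$.

Let $a$ be a set of $N$. Each $a\cap K_n$ is then a set of $N$, represented there by some point $e_n$. Let $w$ be a set of $M$ containing all the $e_n$. For $x\in a$, the collection $w_x=\set{e\in w\mid x\in^N e}$ belongs to $\mathcal Y$, and so it is a subset of $w$ in $M$. There are only countably many such subsets. But $w_x$ determines which $K_n$ contain $x$, and this determines $x$ when $x\notin M_0$. So $a$ is countable.

Thus $N$ is $\omega_1$-like, and in both models the sets are exactly the countable members of $\mathcal X$. By theorems~\ref{T.reconstruct} and~\ref{T.rigid}, there is an isomorphism of $\<N,\in^N>$ with $\<M,\in^M>$. In both models the classes are exactly the piecewise coded collections, and so this isomorphism carries $\mathcal Y$ onto $\mathcal X$.
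\end{proof}

Hamkins and Kikuchi offer two kinds of evidence that inclusion alone is too weak to found mathematics: its theory is decidable, and its models forget the set theory from which they came. The first is untouched by our results. The second depends on the model. Every completion of \ZFC\ has models, with only countably many elements in each set, in which the parthood relation fixes the membership relation up to isomorphism.

\begin{thebibliography}{KNS89}

\bibitem[Fel71]{Fe71} U.~Felgner. Comparison of the axioms of local and universal choice. \emph{Fund. Math.}, 71:43--62, 1971.

\bibitem[FGH17]{FGH17} G.~Fuchs, V.~Gitman and J.~D. Hamkins. Incomparable $\omega_1$-like models of set theory. \emph{Math. Log. Q.}, 63:66--76, 2017.

\bibitem[HK16]{HK16} J.~D. Hamkins and M.~Kikuchi. Set-theoretic mereology. \emph{Logic and Logical Philosophy}, 25:285--308, 2016.

\bibitem[HK17]{HK17} J.~D. Hamkins and M.~Kikuchi. The inclusion relations of the countable models of set theory are all isomorphic. arXiv:1704.04480, 2017.

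\bibitem[JE76]{JE76} D.~Jensen and A.~Ehrenfeucht. Some problem in elementary arithmetics. \emph{Fund. Math.}, 92:223--245, 1976.

\bibitem[Kau77]{Ka77} M.~Kaufmann. A rather classless model. \emph{Proc. Amer. Math. Soc.}, 62:330--333, 1977.

\bibitem[Kei74]{Ke74} H.~J. Keisler. Models with tree structures. In \emph{Proceedings of the Tarski Symposium}, pages 331--348. Amer. Math. Soc., 1974.

\bibitem[KM68]{KM68} H.~J. Keisler and M.~Morley. Elementary extensions of models of set theory. \emph{Israel J. Math.}, 6:49--65, 1968.

\bibitem[KNS89]{KNS89} R.~Kossak, M.~Nadel and J.~Schmerl. A note on the multiplicative semigroup of models of Peano arithmetic. \emph{J. Symbolic Logic}, 54:936--940, 1989.

\bibitem[KS06]{KS06} R.~Kossak and J.~Schmerl. \emph{The Structure of Models of Peano Arithmetic}. Oxford University Press, 2006.

\bibitem[KW07]{KW07} R.~Kaye and T.~L. Wong. On interpretations of arithmetic and set theory. \emph{Notre Dame J. Formal Logic}, 48:497--510, 2007.

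\bibitem[MS93]{MS93} A.~H. Mekler and S.~Shelah. Some compact logics---results in ZFC. \emph{Ann. of Math.}, 137:221--248, 1993.

\bibitem[RS80]{RS80} M.~Rubin and S.~Shelah. On the elementary equivalence of automorphism groups of Boolean algebras; downward Skolem-L\"owenheim theorems and compactness of related quantifiers. \emph{J. Symbolic Logic}, 45:265--283, 1980.

\bibitem[She78a]{Sh78a} S.~Shelah. Models with second order properties I. Boolean algebras with no undefinable automorphisms. \emph{Ann. Math. Logic}, 14:57--72, 1978.

\bibitem[She78b]{Sh78b} S.~Shelah. Models with second order properties II. Trees with no undefined branches. \emph{Ann. Math. Logic}, 14:73--87, 1978.

\bibitem[She16]{Sh16} S.~Shelah. Compactness of the quantifier on ``complete embedding of BA's''. arXiv:1601.03596, 2016.

\bibitem[Tod79]{To79} S.~Todor\v cevi\'c. Rigid Boolean algebras. \emph{Publ. Inst. Math. (Beograd)}, 25(39):219--224, 1979.

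\end{thebibliography}

\end{document}
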